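\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hd}{\mathrm H_d}
\newcommand{\M}{\mathcal M_{n,d}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Short proofs that polynomial spaces are balls]{Short proofs that spaces of Lorentzian and stable polynomials are balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

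\begin{document}
\begin{abstract}
Dong and Shi recently proved that the normalized spaces of $K$-Lorentzian polynomials, of homogeneous $K$-stable polynomials, and of homogeneous multiaffine real stable polynomials are closed Euclidean balls.
We give short proofs of all three theorems using only explicit linear flows.
After an explicit change of coordinates, a rescaling of the variables moves each of the first two spaces into its interior.
For the third space, we show that the symmetric exclusion process on the complete graph does the same.
This replaces the control theory and spectral perturbation theory of the original proof by a first derivative test.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Hd$ be the vector space of real homogeneous polynomials of degree $d$ in $x_1,\dots,x_n$.
The \emph{polarization} of $f\in\Hd$ is the symmetric multilinear form
\[
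P_f(u_1,\dots,u_d)=\frac1{d!}D_{u_1}\cdots D_{u_d}f,
\]
where $D_u$ is the derivative in the direction $u\in\R^n$. It satisfies $P_f(x,\dots,x)=f(x)$.
For $d\ge2$, each tuple $u=(u_3,\dots,u_d)$ of vectors determines a quadratic form
\[
Q_{f,u}(z)=P_f(z,z,u_3,\dots,u_d).
\]

Fix an open convex cone $K\subsetneq\R^n$ and a point $v\in K$.
Put $S=\overline K\cap(-\overline K)$ and $r=n-\dim S$.
For $d\ge1$, a polynomial $f\in\Hd$ is \emph{$K$-Lorentzian}~\cite{BL} if $P_f>0$ on $K^d$ and, when $d\ge2$, the form $Q_{f,u}$ has exactly one positive eigenvalue for every $u\in K^{d-2}$.
Nonnegative constants also count as $K$-Lorentzian. Write
\[
\mathcal L_{K,d,v}=\{f\in\Hd: f\text{ is $K$-Lorentzian},\ f(v)=1\}.
\]
For the positive orthant, Br\"and\'en~\cite{BrandenBalls} showed that this space is a ball, as he and Huh had conjectured~\cite{BH}.
The case of a general cone was raised by Br\"and\'en and Leake~\cite[Question~1]{BL} and settled by Dong and Shi.

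\begin{theorem}[{\cite[Theorem~1.1]{DS}}]\label{thm:lor}
Let $d\ge0$. Then $\mathcal L_{K,d,v}$ is homeomorphic to the closed ball of dimension $\binom{r+d-1}{d}-1$.
\end{theorem}

A real polynomial is \emph{$K$-stable} if it has no zero in $\R^n+\mathrm iK$. Write
\[
\mathcal S_{K,d,v}=\{f\in\Hd: f\text{ is $K$-stable},\ f(v)=1\}.
\]
Here too the orthant was treated in~\cite{BrandenBalls}, and general cones by Dong and Shi.

\begin{theorem}[{\cite[Theorem~1.2]{DS}}]\label{thm:stable}
Let $d\ge0$. Then $\mathcal S_{K,d,v}$ is homeomorphic to the closed ball of dimension $\binom{r+d-1}{d}-1$.
\end{theorem}

When $K=\R_{>0}^n$ we say simply \emph{stable}.
Let $\M$ consist of the stable $f\in\Hd$ that are \emph{multiaffine}, that is, of degree at most one in every variable, and take the value $1$ at $\one=(1,\dots,1)$.
The third theorem of Dong and Shi confirms a conjecture of Br\"and\'en~\cite[Conjecture~5.5]{BrandenBalls}.

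\begin{theorem}[{\cite[Theorem~1.3]{DS}}]\label{thm:ma}
Let $0\le d\le n$. Then $\M$ is homeomorphic to the closed ball of dimension $\binom nd-1$.
\end{theorem}

The purpose of this paper is to simplify the proofs in~\cite{DS}, which are the only earlier ones we know.
Like those proofs and Br\"and\'en's, ours end with a lemma of Galashin, Karp, and Lam~\cite{GKL}: a nonempty compact set is a ball if a contractive flow moves it into its interior at all positive times.
A \emph{contractive flow} on a Euclidean space is a continuous action $(T_t)_{t\in\R}$ of $\R$ with a center $p$ such that $\norm{T_tx-p}<\norm{x-p}$ for $t>0$ and $x\ne p$.
The difficulty is to find a flow that enters the interior.

For Theorem~\ref{thm:ma}, Dong and Shi use an exchange operator with generic parameters.
They reach the interior by a controllability argument, whose spectral hypotheses they verify by analytic perturbation theory.
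We show that the uniform symmetric exclusion process, the flow used in~\cite{BrandenBalls} for the other spaces on the orthant, already enters the interior of $\M$ (Proposition~\ref{prop:interior}).
The reason is that, at a zero of a Rayleigh difference, its time derivative is a sum of nonnegative terms, two of which are explicit squares.

For Theorems~\ref{thm:lor} and~\ref{thm:stable}, Dong and Shi write the space as $C\cap Y$, where $C$ expresses positivity and $Y$ expresses the condition on eigenvalues or roots.
A linear flow $T_t$ moves $C$ into its interior.
A second deformation $R_a$ moves $Y$ into its interior, but must be cut off at the boundary of $C$.
We keep these ideas.
In~\cite{DS} they are combined into a nonlinear differential equation, and the invariance of $Y$ is checked by solving linear equations with an arbitrary time-dependent coefficient.
We instead leave $T_t$ unchanged and use $R_a$ once, as a change of coordinates.

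\begin{theorem}\label{thm:criterion}
Let $(T_t)$ be a contractive flow on a Euclidean space $\A$ of dimension $m\ge1$.
Let $C\subseteq\A$ be compact and $Y\subseteq\A$ closed, with $C\cap Y\ne\varnothing$.
Let $\varphi:\A\to[0,1]$ be a Lipschitz function that vanishes outside $C$, and let $(a,x)\mapsto R_a(x)$ be a smooth map $(-1,1)\times\A\to\A$ with $R_0=\Id$.
Put
\[
F(x)=R_{\eps\varphi(x)}(x).
\]
Assume that, for every sufficiently small $\eps>0$, the following hold for all $x\in C$ and $t>0$:
\begin{enumerate}
\item $T_tx\in\intt C$;
\item if $F(x)\in Y$, then $F(T_tx)\in\intt Y$.
\end{enumerate}
Then $C\cap Y$ is homeomorphic to the closed ball of dimension $m$.
\end{theorem}

We prove this criterion in Section~\ref{sec:criterion} and deduce Theorems~\ref{thm:lor} and~\ref{thm:stable} in Section~\ref{sec:cones}.
Theorem~\ref{thm:ma} is proved in Section~\ref{sec:ma}.
No result of~\cite{DS} is assumed.
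The matrix criterion of that paper is no longer needed, but for completeness Appendix~\ref{app:matrix} gives a shortened form of its proof.

\section{A criterion for closed balls}\label{sec:criterion}

The following statement is \cite[Lemma~2.3]{GKL} applied to the open set $\intt X$. The closure of this set is $X$, because $T_tx\to x$ as $t\to0$.

\begin{lemma}[Galashin--Karp--Lam]\label{lem:gkl}
Let $(T_t)$ be a contractive flow on a Euclidean space of dimension $m\ge1$, and let $X$ be a nonempty compact set with $T_tX\subseteq\intt X$ for all $t>0$.
Then there is a homeomorphism from $X$ onto the closed unit ball of $\R^m$ that carries $\partial X$ onto the unit sphere.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $R_a(x)=x+aW(a,x)$ with $W$ smooth, so that
\[
F(x)-x=\eps\varphi(x)W(\eps\varphi(x),x).
\]
On a closed ball containing $C$ in its interior, the right side has Lipschitz constant $O(\eps)$.
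It vanishes outside $C$, so the same constant works on all of $\A$.
For small $\eps$ this constant is less than $1$, and $F$ is a homeomorphism of $\A$ by the contraction principle.
Since $F$ fixes every point outside $C$, we have $F(C)=C$.
Thus $C\cap Y$ is homeomorphic to $X=C\cap F^{-1}(Y)$.
Conditions (i) and (ii) give $T_tX\subseteq\intt X$ for $t>0$, and Lemma~\ref{lem:gkl} applies.
\end{proof}

\section{Polynomials on an open convex cone}\label{sec:cones}

For $d=0$ the spaces in Theorems~\ref{thm:lor} and~\ref{thm:stable} equal $\{1\}$, so let $d\ge1$.
The first two subsections set up the framework of~\cite[Section~3]{DS}.

\subsection{Preliminaries and reduction to pointed cones}

\begin{lemma}\label{lem:positive}
Let $f\in\Hd$ be nonzero with $P_f\ge0$ on $K^d$.
Then $P_f>0$ on $K^d$, and $D_wf=0$ for all $w\in S$.
\end{lemma}

\begin{proof}
A linear form that is nonnegative on the open set $K$ and vanishes at a point of $K$ is zero.
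So if $P_f$ vanished at one point of $K^d$, then changing one argument at a time would show that it vanishes on $K^d$, and $f$ would be zero.
For $w\in S$, continuity gives $P_f(\pm w,u_2,\dots,u_d)\ge0$ for all $u_i\in K$. Hence $D_wf$ vanishes on $K$, and therefore identically.
\end{proof}

Call $f\in\Hd$ \emph{hyperbolic} in the direction $u$ if $f(u)\ne0$ and $\tau\mapsto f(x+\tau u)$ has only real roots for every $x\in\R^n$.

\begin{theorem}[G\aa rding~\cite{Garding}]\label{thm:garding}
Let $f\in\Hd$ be hyperbolic in the direction $v$, with $f(v)>0$, and let $\Gamma$ be the component of $v$ in $\{x\in\R^n:f(x)\ne0\}$.
Then $f$ is hyperbolic in every direction $u\in\Gamma$, and $P_f>0$ on $\Gamma^d$.
\end{theorem}

By homogeneity and complex conjugation, $f\in\Hd$ is $K$-stable exactly when it is hyperbolic in every direction $u\in K$.
As $K$ is connected, Theorem~\ref{thm:garding} gives
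\begin{equation}\label{eq:stable}
\mathcal S_{K,d,v}=\{f\in\Hd: f(v)=1,\ P_f>0\text{ on }K^d,\ f\text{ is hyperbolic in the direction }v\}.
\end{equation}

By Lemma~\ref{lem:positive}, every member of $\mathcal L_{K,d,v}$ or $\mathcal S_{K,d,v}$ has the form $g\circ\pi$, where $\pi:\R^n\to\R^n/S$ is the quotient map.
Directly from the definitions, $g\circ\pi$ is $K$-Lorentzian or $K$-stable if and only if $g$ has the same property for $\pi(K)$.
Since $\overline K+S=\overline K$, the closure of $\pi(K)$ is $\pi(\overline K)$, which contains no line.
Also $r\ge1$, since a proper convex subset of $\R^n$ is not dense.
We may therefore assume that $S=\{0\}$ and $n=r$.

Some linear form $s$ is then positive on $\overline K\setminus\{0\}$.
Scale it and complete it to coordinates $(s,y)\in\R\times\R^{r-1}$ in which $v=(1,0)$.
The section $\Omega=\overline K\cap\{s=1\}$ is compact and convex, and it generates $\overline K$.
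Both of our spaces contain $s^d$ and lie in the affine space
\[
\A=\{f\in\Hd:f(v)=1\},\qquad \dim\A=\binom{r+d-1}{d}-1.
\]
If $r=1$, then $\A$ is a point and both theorems hold. From now on $r\ge2$.

\subsection{The compact set and the linear flow}

Let $\norm{\cdot}$ be a positive multiple of the Euclidean norm of the coefficients in the variables $(s,y)$, and define
\[
(T_tf)(s,y)=f(s,e^{-t}y).
\]
For $t\ge0$, $g\in\Hd$ and $f\in\A$ we have
\begin{equation}\label{eq:contract}
\norm{T_tg}\le\norm g,\qquad \norm{T_tf-s^d}\le e^{-t}\norm{f-s^d}.
\end{equation}
In particular, $(T_t)$ is a contractive flow on $\A$ with center $s^d$. Put
\[
\mu(f)=\min_{\Omega^d}P_f,\qquad \mu^+=\max(\mu,0),\qquad C=\{f\in\A:\mu(f)\ge0\}.
\]
The function $\mu$ is Lipschitz, being the minimum of a bounded family of linear forms, and $\mu\le1$ on $\A$.
By Lemma~\ref{lem:positive}, $C$ is the set of $f\in\A$ with $P_f>0$ on $K^d$.

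\begin{lemma}\label{lem:C}
The set $C$ is compact. If $f\in C$ and $t>0$, then $\mu(T_tf)\ge\mu(f)$ and $\mu(T_tf)>0$. In particular, $T_tf$ is an interior point of $C$ in $\A$.
\end{lemma}

\begin{proof}
The set $C$ is closed and convex. If it were unbounded, it would contain a ray, whose direction $g\ne0$ would satisfy $P_g\ge0$ on $K^d$ and $g(v)=0$. This contradicts Lemma~\ref{lem:positive}.

The map $(s,y)\mapsto(s,e^{-t}y)$ sends $u\in\Omega$ to $e^{-t}u+(1-e^{-t})v\in\Omega$.
By multilinearity, each value of $P_{T_tf}$ on $\Omega^d$ is a convex combination of values of $P_f$ on $\Omega^d$, in which $P_f(v,\dots,v)=1$ has weight $(1-e^{-t})^d$.
Both inequalities follow.
\end{proof}

If $d=1$, both spaces equal $C$, which is a ball by Lemmas~\ref{lem:gkl} and~\ref{lem:C}. So let $d\ge2$.
Lemma~\ref{lem:C} gives condition (i) of Theorem~\ref{thm:criterion}. It remains to choose $Y$, $R_a$ and $\varphi$, and to check (ii).

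\subsection{The Lorentzian case}

Let $\widehat Y$ be the set of $f\in\Hd$ such that the second largest eigenvalue of $Q_{f,u}$ is nonpositive for all $u\in\Omega^{d-2}$, and let $Y=\widehat Y\cap\A$.
The set $\widehat Y$ is closed and invariant under positive scaling.
It is also invariant under $T_t$ for $t\ge0$, since $(s,y)\mapsto(s,e^{-t}y)$ is a linear isomorphism that maps $\Omega$ into itself.
Continuity of eigenvalues, together with $Q_{f,u}(v)>0$ for $f\in C$ and $u\in K^{d-2}$, shows that
\[
\mathcal L_{K,d,v}=C\cap Y.
\]

Write $g\succ0$ if $Q_{g,u}$ is positive definite for all $u\in\Omega^{d-2}$, and $g\succeq g'$ if all the forms $Q_{g-g',u}$ are positive semidefinite.
Subtracting a positive definite form strictly lowers every eigenvalue, an observation used in the same context in~\cite[Theorem~9.1]{BL}.
Since $\Omega$ is compact, it follows that
\begin{equation}\label{eq:subtract}
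h\in\widehat Y,\quad g\succ0\quad\Longrightarrow\quad h-g\in\intt\widehat Y.
\end{equation}
We choose a positive polynomial on which $T_t$ acts very simply.

\begin{lemma}\label{lem:H}
Let $G=\delta s^{d-2}|y|^2$ and $H=s^d+G\in\A$. If $\delta>0$ is small, then $H\succ0$.
\end{lemma}

\begin{proof}
Let $(z,u)$ range over the compact set where $|z|=1$ and $u\in\Omega^{d-2}$.
Then $Q_{H,u}(z)=s(z)^2+\delta\psi(z,u)$, where $\psi$ is continuous, independent of $\delta$, and equal to $1/\binom d2$ when $s(z)=0$.
So $\psi>0$ on an open neighborhood of $\{s(z)=0\}$. Outside this neighborhood $s(z)^2$ has a positive lower bound, while $\psi$ is bounded.
\end{proof}

Fix such $G$ and $H$. By compactness we may scale the norm so that
\begin{equation}\label{eq:norm}
\norm g\,H\succeq\pm g\qquad(g\in\Hd).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lor}]
We apply Theorem~\ref{thm:criterion} with
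\[
R_a(f)=\frac{f-aH}{1-a},\qquad \varphi(f)=\mu^+(f)\,e^{-2\norm{f-s^d}},\qquad 0<\eps<\min(1,1/\norm H).
\]
The function $\varphi$ is a product of bounded Lipschitz functions on $\A$, so it is Lipschitz.
Fix $f\in C$ and $t>0$, and put
\[
a=\eps\varphi(f),\qquad b=\eps\varphi(T_tf),\qquad c=1-e^{-2t},\qquad \rho=\norm{f-s^d}.
\]
Lemma~\ref{lem:C}, \eqref{eq:contract} and the inequality $2(1-e^{-t})\ge c$ give
\begin{equation}\label{eq:growth}
b>0,\qquad b\ge a\,e^{2(1-e^{-t})\rho}\ge a(1+c\rho).
\end{equation}

Suppose that $F(f)\in Y$. Then $h=T_t(f-aH)\in\widehat Y$. Since $T_tH=H-cG$, we have
\[
T_tf-bH=(1+ac)h-g,\qquad\text{where}\quad g=(b-a)H+ac(G+h).
\]
By \eqref{eq:contract} and \eqref{eq:norm},
\[
G+h=H+(T_tf-s^d)-aT_tH\succeq(1-\rho-a\norm H)H,
\]
and hence
\[
g\succeq\bigl(b-a(1+c\rho)\bigr)H+ac\bigl(1-a\norm H\bigr)H.
\]
Both coefficients are nonnegative, by \eqref{eq:growth} and the choice of $\eps$.
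The first is positive if $a=0$, and the second if $a>0$.
Thus $g\succ0$, and \eqref{eq:subtract} gives $T_tf-bH\in\intt\widehat Y$.
Dividing by $1-b$, we see that $F(T_tf)$ is an interior point of $Y$ in $\A$. This is condition~(ii).
\end{proof}

\subsection{The stable case}

Now let $Y$ be the set of $f\in\A$ such that the monic polynomial $s\mapsto f(s,y)$ has only real roots for every $y\in\R^{r-1}$.
This set is closed, and $\mathcal S_{K,d,v}=C\cap Y$ by~\eqref{eq:stable}.
If the roots are real and simple for all $y$ on the unit sphere, then by compactness the same holds for every nearby member of $\A$, so $f\in\intt Y$ by homogeneity.

As in~\cite{DS}, we separate the roots by the backward heat flow, a continuous analogue of Nuij's operators~\cite{Nuij}.
The next lemma is classical; compare~\cite{CSV} for the use of Laguerre's inequality.

\begin{lemma}\label{lem:heat}
If $p\in\R[s]$ is nonzero with only real roots and $a>0$, then all roots of $p_a=e^{-a\partial_s^2}p$ are real and simple.
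\end{lemma}

\begin{proof}
We may assume that $p$ is not constant.
Then $p'/p$ is nonreal off the real axis, so $1+\gamma\partial_s$ preserves real-rootedness for real $\gamma$.
Hence so do $1-\gamma^2\partial_s^2$ and $e^{-a\partial_s^2}=\lim_k(1-\frac ak\partial_s^2)^k$. All these operators keep the leading term.

Suppose that $p_a$ has a root $\xi$ of multiplicity $k\ge2$. Replacing $p$ by $p^{(k-2)}$, we may assume that $k=2$.
For every $\tau\ge0$ the polynomial $p_\tau$ is real-rooted, so $(p_\tau'/p_\tau)'\le0$ on $\R$ away from its roots. This gives Laguerre's inequality
\[
\Lambda(\tau):=p_\tau'(\xi)^2-p_\tau(\xi)p_\tau''(\xi)\ge0.
\]
But $\Lambda(a)=0$, and $\partial_\tau p_\tau=-p_\tau''$ gives $\Lambda'(a)=p_a''(\xi)^2>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We apply Theorem~\ref{thm:criterion} with $\varphi=\mu^+$ and $R_a=\exp(-a|y|^2\partial_s^2)$.
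The maps $R_a$ form a one-parameter group of linear operators on $\Hd$. They preserve $\A$ and satisfy $T_tR_a=R_{ae^{-2t}}T_t$.
For $f\in C$ and $t>0$, put $a=\eps\mu(f)$ and $b=\eps\mu(T_tf)$. Then
\[
F(T_tf)=R_bT_tf=R_{b-ae^{-2t}}\,T_tF(f),
\]
and $b-ae^{-2t}>0$ by Lemma~\ref{lem:C}.
If $F(f)\in Y$, then $T_tF(f)\in Y$. By Lemma~\ref{lem:heat}, the roots in $s$ of $F(T_tf)$ are real and simple for every $y\ne0$.
Thus $F(T_tf)\in\intt Y$, which is condition~(ii).
\end{proof}

\section{Multiaffine stable polynomials}\label{sec:ma}

For $I\subseteq[n]=\{1,\dots,n\}$ write $x^I=\prod_{i\in I}x_i$. Let $V$ be the span of the $x^I$ with $|I|=d$, and take these monomials as an orthonormal basis.
In this section $\A=\{f\in V:f(\one)=1\}$, an affine space of dimension $\binom nd-1$.
If $d=0$ or $d=n$, then $\M=\A$ is a point. So let $1\le d\le n-1$.

\subsection{Rayleigh differences and the exclusion process}

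The \emph{Rayleigh differences} of a multiaffine polynomial $f$ are $\Delta_{ij}f=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$ for $i\ne j$.
They do not involve $x_i$ or $x_j$, since
\[
\Delta_{ij}(\alpha+\beta x_i+\gamma x_j+\delta x_ix_j)=\beta\gamma-\alpha\delta
\]
when $\alpha,\beta,\gamma,\delta$ depend only on the other variables. We use two standard results.

\begin{theorem}[{\cite[Theorem~5.6]{BrandenHPP}}]\label{thm:rayleigh}
A nonzero real multiaffine polynomial $f$ is stable if and only if $\Delta_{ij}f\ge0$ on $\R^n$ for all $i\ne j$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1]{COSW}}]\label{thm:phase}
A real homogeneous stable polynomial cannot have two coefficients of opposite signs.
\end{theorem}

Thus $\M$ is a closed subset of the simplex spanned by the monomials of $V$. So it is compact, and it contains $x_1\cdots x_d$.

For $i\ne j$, define $E_{ij}f=x_i\cdot(\partial_jf)|_{x_i=0}$.
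This operator replaces $x_j$ by $x_i$ in each multiaffine monomial that contains $x_j$ but not $x_i$, and it kills the other ones.
The following lemma is due to Purbhoo~\cite[Section~2]{Purbhoo}. Our proof is a variant of the one in~\cite[Section~4]{DS}.

\begin{lemma}\label{lem:preserve}
If $f\in V$ is stable and $\tau\ge0$, then $f+\tau E_{ij}f$ is stable.
\end{lemma}

\begin{proof}
If $f|_{x_i=0}$ is the zero polynomial, then $E_{ij}f=0$. Otherwise $f|_{x_i=0}$ is stable, by Hurwitz's theorem.
Fix all variables except $x_i$ in the open upper half-plane $\mathbb H$.
Substituting $x_j+\tau x_i$ for $x_j$ in $f$ gives a polynomial $p(x_i)=f+\tau x_i\partial_jf$ of degree at most two with no zero in $\mathbb H\cup\{0\}$.
Hence $p=p(0)(1+\zeta_1x_i)(1+\zeta_2x_i)$ with $\operatorname{Im}\zeta_1,\operatorname{Im}\zeta_2\le0$.
Dropping the quadratic term leaves $f+\tau E_{ij}f=p(0)(1+(\zeta_1+\zeta_2)x_i)$, which is nonzero for $x_i\in\mathbb H$.
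\end{proof}

Define operators on $V$ by
\[
L=\sum_{i\ne j}E_{ij}-d(n-d)\Id,\qquad T_t=e^{tL}.
\]
This is the symmetric exclusion process on the complete graph.
The matrix $-L$ is the Laplacian of the connected graph on the $d$-subsets of $[n]$ in which two sets are adjacent when they differ by one exchange.
Consequently $(T_t)$ is a contractive flow on $\A$, centered at the average of the monomials, and all entries of $T_t$ are positive for $t>0$.
The Lie product formula gives
\[
T_t=e^{-td(n-d)}\lim_{k\to\infty}\Bigl(\prod_{i\ne j}\bigl(\Id+\tfrac tkE_{ij}\bigr)\Bigr)^k.
\]
By Lemma~\ref{lem:preserve} and Theorem~\ref{thm:rayleigh}, we get $T_t\M\subseteq\M$ for $t\ge0$, as first proved by Borcea, Br\"and\'en, and Liggett~\cite{BBL}.

\subsection{Strict inequalities at positive times}

To control the Rayleigh differences at infinity, we invert some of the variables.
For $h=\sum_Ia_Ix^I\in V$ and $J\subseteq[n]$, put
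\[
h^J(x)=\sum_Ia_Ix^{I\triangle J}=x^Jh(x'),
\]
where $\triangle$ is the symmetric difference, $x'_k=1/x_k$ for $k\in J$, and $x'_k=x_k$ otherwise. If $i,j\notin J$, then
\begin{equation}\label{eq:invert}
(E_{ij}h)^J=E_{ij}(h^J),\qquad (\Delta_{ij}h^J)(x)=(x^J)^2(\Delta_{ij}h)(x').
\end{equation}
In particular, $\Delta_{ij}h^J\ge0$ on $\R^n$ when $h$ is stable and $i,j\notin J$.

Fix $f\in\M$ and $t>0$, and let $g=T_tf$. Then $g\in\M$, and all $\binom nd$ coefficients of $g$ are positive.
The next lemma is the main step. A first derivative test of the same kind is applied to Pl\"ucker coordinates in~\cite[Section~3]{GKL}.

\begin{lemma}\label{lem:planes}
Let $J\subseteq[n]$ and $i\ne j$. Give real values to all variables other than $x_i$ and $x_j$, so that $g^J$ becomes $\alpha+\beta x_i+\gamma x_j+\delta x_ix_j$.
Suppose that $\beta\gamma=\alpha\delta$.
Then at most one of $\alpha,\beta,\gamma,\delta$ is nonzero. If moreover $i,j\notin J$, then $\beta=\gamma=0$.
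\end{lemma}

\begin{proof}
Removing $i$ or $j$ from $J$ permutes the four coefficients and preserves the equation $\beta\gamma=\alpha\delta$. So we may assume that $i,j\notin J$.

For $h\in V$, let $q(h)$ be the value of $\Delta_{ij}h^J$ at the chosen point.
Then $q$ is a quadratic form on $V$ that is nonnegative on stable polynomials and vanishes at $g$.
Let $\ell$ be its differential at $g$. We have $\ell(g)=2q(g)=0$, and Lemma~\ref{lem:preserve} gives $\ell(E_{kl}g)\ge0$ for all $k\ne l$.
The function $\tau\mapsto q(T_\tau f)$ is nonnegative on $[0,\infty)$ and vanishes at the interior point $t$. Therefore
\[
0=\ell(Lg)=\sum_{k\ne l}\ell(E_{kl}g),
\]
and every term is zero.
By \eqref{eq:invert}, adding $\tau E_{ij}g$ to $g$ changes $\beta$ to $\beta+\tau\gamma$ and fixes $\alpha,\gamma,\delta$.
Thus $\ell(E_{ij}g)=\gamma^2$, and likewise $\ell(E_{ji}g)=\beta^2$.
Hence $\beta=\gamma=0$, and then $\alpha\delta=0$.
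\end{proof}

\begin{lemma}\label{lem:lines}
If $|J|=d$, then $g^J$ does not vanish identically on any line in $\R^n$ parallel to a coordinate axis.
\end{lemma}

\begin{proof}
Suppose that $g^J$ vanishes on the line through $\xi$ parallel to the $i$th axis.
Choose such a point $\xi$ with as few nonzero coordinates as possible; in particular $\xi_i=0$.
The value $g^J(0)$ is the coefficient of $x^J$ in $g$, which is positive. So $\xi_k\ne0$ for some $k\ne i$.
On the plane through $\xi$ in which $x_i$ and $x_k$ vary, $g^J$ has the form $(x_k-\xi_k)(a+bx_i)$, whose Rayleigh difference is zero.
By Lemma~\ref{lem:planes}, at most one of $a,b,\xi_ka,\xi_kb$ is nonzero, so $a=b=0$.
Thus $g^J$ vanishes on the whole plane. We may then replace $\xi_k$ by $0$, contrary to the choice of $\xi$.
\end{proof}

\subsection{Interior points and completion of the proof}

\begin{proposition}\label{prop:interior}
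For every $f\in\M$ and $t>0$, the polynomial $g=T_tf$ is an interior point of $\M$ in $\A$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:strict}
\Delta_{ij}g^J>0\text{ on }\R^n\qquad\text{whenever }|J|=d-1\text{ and }i,j\notin J\text{ are distinct}.
\end{equation}
This polynomial is nonnegative by \eqref{eq:invert}.
If it had a zero, then by Lemma~\ref{lem:planes} the restriction of $g^J$ to the corresponding plane would be $\alpha+\delta x_ix_j$ with $\alpha\delta=0$.
The restriction of $g^{J\cup\{j\}}$ to the same plane would be $\alpha x_j+\delta x_i$, which vanishes on the line $x_i=0$ or on the line $x_j=0$.
This contradicts Lemma~\ref{lem:lines} and proves \eqref{eq:strict}.

By compactness, every $h\in\A$ close enough to $g$ satisfies $\Delta_{ij}h^J>0$ on the cube $[-1,1]^n$ for all $i,j,J$ as in \eqref{eq:strict}.
We show that such an $h$ is stable.
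Let $i\ne j$, and let $x\in\R^n$ have no zero coordinate.
Among the $n-2$ indices other than $i$ and $j$, let $J$ consist of $d-1$ for which $|x_k|$ is largest.
The polynomial $\Delta_{ij}h$ is homogeneous and does not involve $x_i$ or $x_j$.
So without changing the sign of $(\Delta_{ij}h)(x)$, we may rescale $x$ and set $x_i=x_j=0$ to arrange that $|x_k|\ge1$ for $k\in J$ and $|x_k|\le1$ for $k\notin J$.
Then $x'$ lies in the cube, and \eqref{eq:invert}, applied at $x'$, gives $(\Delta_{ij}h)(x)>0$.
By continuity $\Delta_{ij}h\ge0$ on $\R^n$, and Theorem~\ref{thm:rayleigh} gives $h\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ma}]
By Proposition~\ref{prop:interior}, the contractive flow $(T_t)$ moves the nonempty compact set $\M$ into its interior in $\A$.
By Lemma~\ref{lem:gkl}, $\M$ is a closed ball of dimension $\dim\A=\binom nd-1$.
\end{proof}

\appendix
\section{The matrix criterion of Dong and Shi}\label{app:matrix}

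The result below is not used above.
The vector field in its proof is that of Dong and Shi; we only shorten the verification.

\begin{theorem}[{\cite[Theorem~1.4]{DS}}]
Let $m\ge1$, let $C\subseteq\R^m$ be compact and $Y\subseteq\R^m$ closed, and suppose that $X=C\cap Y\ne\varnothing$.
Let $B$ and $D$ be real $m\times m$ matrices, with $D$ diagonal and positive definite, and let $c\in\R^m$.
Assume that for all $t>0$:
\begin{enumerate}
\item $e^{-tD}C\subseteq\intt C$;
\item whenever $\lambda:[0,t]\to(0,\infty)$ is continuous, each solution of $u'=-Du+\lambda\,(Bu+c)$ with $u(0)\in Y$ has $u(t)\in\intt Y$.
\end{enumerate}
Then some homeomorphism from $X$ onto the closed unit ball of $\R^m$ carries $\partial X$ onto the unit sphere.
\end{theorem}

\begin{proof}
Let $\varphi(x)$ be the distance from $x$ to $\R^m\setminus C$.
This function is Lipschitz with compact support, so $w(x)=\varphi(x)(Bx+c)$ is Lipschitz.
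Choose $\eps>0$ so that the Lipschitz constant of $\eps w$ is less than the smallest eigenvalue of $D$, and let $(\Phi_t)$ be the flow of $b(x)=-Dx+\eps w(x)$.
The contraction $\eps D^{-1}w$ has a fixed point $p$.
Then $b(p)=0$ and $\langle b(x)-b(p),x-p\rangle<0$ for $x\ne p$, so $(\Phi_t)$ is contractive with center $p$.

If $x\notin\intt C$, then (i) gives $e^{tD}x\notin C$ for all $t>0$.
Since $w$ vanishes along this curve, $\Phi_{-t}x=e^{tD}x\notin C$.
Hence $\Phi_tC\subseteq\intt C$ for $t>0$.
Applying (ii) with $\lambda(\tau)=\eps\varphi(\Phi_\tau x)$, we get $\Phi_t(Y\cap\intt C)\subseteq\intt X$ for $t>0$.

Letting a constant $\lambda$ tend to $0$ in (ii) shows that $e^{-tD}Y\subseteq Y$. With (i), this makes $Y\cap\intt C$ dense in $X$.
By continuity $\Phi_{t/2}X\subseteq Y$, so $\Phi_{t/2}X\subseteq Y\cap\intt C$ and $\Phi_tX\subseteq\intt X$.
Lemma~\ref{lem:gkl} completes the proof.
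\end{proof}

\end{document}
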